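# The gluing map for pseudoholomorphic curves is a smooth function of $t$ and $t\log|t|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth the interior and boundary nodes of a pseudoholomorphic curve by $z_ew_e=t_e$. We prove that the normalised gluing map is a $C^\infty$ function of the moduli of the nodal curve, the parameters $t_e$, and the quantities $t_e\log|t_e|$. The coefficient of the first logarithm is determined by the Nijenhuis tensor. No logarithm occurs if $J$ is integrable near the nodes, even with a merely smooth Lagrangian boundary condition. This replaces the decay rate $e^{-\pi T}$ of Fukaya–Oh–Ohta–Ono by the optimal rate $Te^{-10\pi T}$. We also give an example whose Kuranishi map is not smooth in $e^{-cT}$ for any $c>0$.

## 1. Introduction

### 1.1. Previous results

Fukaya, Oh, Ohta and Ono [FOOO] glue two bordered curves along a strip of length $10T$. The algebraic gluing parameter is then $t=e^{-10\pi T}$. Their main result, Theorem 6.4, states that on a fixed compact part $K$ of the domain the glued maps satisfy
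$$\|\nabla_\rho^a\partial_T^b\,(u^\rho_T|_K)\|\le Ce^{-\delta_1T},\qquad b\ge1 .$$
Here $\rho$ parametrises the nodal curves, and one may take $\delta_1=\pi$. The bound is thus $O(t^{1/10})$. They deduce that Kuranishi maps and coordinate changes are smooth in $1/T$. In their introduction they suggest that smoothness in $e^{-cT}$ fails when $J$ is non-integrable or a Lagrangian boundary condition is present.

For closed curves, Li and Sheng [LS] proved a related exponential estimate, and Castellano [C] proved a $C^1$ gluing theorem. The strongest result I know is Parker's [P]. For closed curves, including those in exploded targets, he proves $C^{\infty,\underline1}$ regularity. In particular, derivatives with respect to $\log t$ are $O(|t|^\delta)$ for every $\delta<1$.

These results stop below order $t$. We obtain the expansion to all orders.

### 1.2. Setting

Let $(X,J)$ be a smooth almost complex manifold of dimension $2n$. Let $L$ be a smooth totally real $n$-dimensional submanifold, possibly empty.

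Let $\Sigma_0$ be a compact nodal bordered Riemann surface with normalisation $\widetilde\Sigma$. Each node $e$ identifies two interior points or two boundary points $e^+,e^-$. Fix holomorphic coordinates $z_e,w_e$ centred at these points, with $\operatorname{Im}z_e\ge0\ge\operatorname{Im}w_e$ at a boundary node. Put $\mathbb K_e=\mathbb C$ for interior nodes and $\mathbb K_e=\mathbb R$ for boundary nodes.

For small $t=(t_e)\in\prod\mathbb K_e$, with $t_e\ge0$ at boundary nodes, the relations $z_ew_e=t_e$ define a curve $\Sigma_t$. A *core* $K$ is the complement in $\widetilde\Sigma$ of small open coordinate discs about the points $e^\pm$. It lies in $\Sigma_t$ for small $t$.

We study maps $u:(\Sigma_t,\partial\Sigma_t)\to(X,L)$ and parameters $\sigma\in\mathbb R^d$ satisfying
$$\bar\partial_{j(\sigma,t),J}\,u=\nu(\sigma,t,\cdot\,,u).\tag{1}$$
The complex structure $j$ and the inhomogeneous term $\nu$ are smooth in all their arguments. Outside a fixed core $K_0$, $j$ is the given complex structure and $\nu=0$.

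Fix a solution $u_0$ with $\sigma=0$ and $t=0$. Let $\mathbf D(\dot\sigma,\xi)$ be the linearisation of (1) on $\widetilde\Sigma$. We assume that $u_0$ is *regular*: $\mathbf D$ is surjective when restricted to sections with $\xi(e^+)=\xi(e^-)$ for all $e$. Let $V$ be the kernel of this restriction.

This contains the setting of [FOOO, Theorem 6.4]. There $\sigma$ ranges over the obstruction space and $\nu$ is its parallel transport. Their two transversality assumptions amount to regularity, and their Kuranishi map is $(\sigma,t,u)\mapsto\sigma$.

A sequence of solutions $(\sigma_i,t_i,u_i)$ *converges to $u_0$* if $(\sigma_i,t_i)\to0$, if $u_i\to u_0$ in $C^1$ (hence in $C^\infty$) on every core, and if for each $e$
$$\lim_{\epsilon\to0}\limsup_{i}\operatorname{diam}u_i(\{|z_e|,|w_e|\le\epsilon\})=0 .$$

To normalise the gluing map, choose a smooth map $\Lambda(\sigma,u|_{K_0})\in\mathbb R^{\dim V}$, defined near $(0,u_0)$ in $\mathbb R^d\times C^0(K_0,X)$. We require that $\Lambda(0,u_0)=0$ and that $d\Lambda|_V$ is invertible. One can build such a map from $\sigma$ and the values of $u$ at finitely many points.

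### 1.3. Results

**Theorem A.** For small $(\rho,t)$ there are solutions $(\sigma_{\rho,t},u_{\rho,t})$ of (1) on $\Sigma_t$, with $\Lambda=\rho$, having the following properties.

1. They converge to $u_0$ as $(\rho,t)\to0$. Every sequence of solutions converging to $u_0$ eventually belongs to this family.
2. For every core $K\supset K_0$ and every $m$ there is a $C^\infty$ map $F(\rho,t,\tau)$, defined near $0$ in $\mathbb R^{\dim V}\times\prod\mathbb K_e\times\prod\mathbb K_e$ and valued in $\mathbb R^d\times C^m(K,X)$, such that
$$(\sigma_{\rho,t},\,u_{\rho,t}|_K)=F\big(\rho,\,t,\,(t_e\log|t_e|)_e\big).$$
3. $F$ can be chosen independent of $\tau_e$ for all nodes $e$ such that $J$ is integrable near $u_0(e)$.

Thus Kuranishi maps, evaluation maps and transitions between different normalisations are smooth functions of $(\rho,t,t\log|t|)$. The chain rule gives the following estimates.

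**Corollary B.** Any derivative of $(\sigma_{\rho,t},u_{\rho,t}|_K)$ in the variables $(\rho,\log t)$ that involves $\log t_e$ for each $e$ in a set $I$ is $O\big(\prod_{e\in I}|t_e\log|t_e||\big)$. In the setting of [FOOO],
$$\|\nabla_\rho^a\partial_T^b\,(u_{\rho,t}|_K)\|_{C^m}\le C\,T\,e^{-10\pi T}\qquad(b\ge1).$$
The factor $T$ can be dropped if $J$ is integrable near the image of the node.

The parametrisation in [FOOO] comes from a particular iteration, whereas ours is fixed by $\Lambda$. Both cover the same solutions near $u_0$. Our upper bounds concern the normalised parametrisation. The lower bounds below hold for every parametrisation.

Let $N_J(a,b)=[Ja,Jb]-J[Ja,b]-J[a,Jb]-[a,b]$. At a node $e$, let $a$ and $b$ be the derivatives of $u_0$ along $\operatorname{Re}z_e$ and $\operatorname{Re}w_e$. For an interior node put $\mathbf n_e=N_J(a,b)$. For a boundary node let $\mathbf n_e$ be the projection of $N_J(a,b)$ to $TL$ along $JTL$.

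**Theorem C.**

1. The derivative of $F$ at $0$ in the direction $\tau_e$ is $(\dot\sigma,\xi|_K)$, where $(\dot\sigma,\xi)$ is the unique smooth solution on $\widetilde\Sigma$ of
$$\mathbf D(\dot\sigma,\xi)=0,\qquad d\Lambda(\dot\sigma,\xi)=0,\qquad \xi(e^-)-\xi(e^+)=\tfrac12\bar\tau_e\,\mathbf n_e$$
whose values match at all other nodes.
2. Suppose there is one node and $\mathbf n_e\ne0$. There is $c>0$ such that every sequence of solutions converging to $u_0$ eventually satisfies
$$|\sigma_i|+\operatorname{dist}_{C^0(K)}(u_i,u_0)\ge c\,|t_i\log|t_i||.$$

**Theorem D.** There is an example satisfying the hypotheses of [FOOO], with $X$ a closed symplectic $6$-manifold, $L$ a Lagrangian torus and $J$ compatible, in which $\mathbf n_e\neq0$. For some fixed $v\ne0$, its Kuranishi map satisfies
$$\sigma_i=(v+o(1))\,t_i\log t_i$$
along every sequence of solutions with $t_i>0$ converging to $u_0$.

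In this example no gluing map has $T$-derivative $o(Te^{-10\pi T})$, as one sees by integrating from $T=\infty$. So Corollary B is optimal.

A smooth function of $q\in[0,\epsilon)$ is never asymptotic to $q^k\log q$ for real $k>0$. Hence the Kuranishi map of Theorem D is not smooth in any chart having $q=e^{-cT}$ as a coordinate. This confirms the expectation of [FOOO] for non-integrable $J$. By Theorem A(3), a Lagrangian boundary condition alone does not force a loss of smoothness.

**Remark.** Theorem A also describes the maps inside an interior neck. Insert a constant sphere at the node. This preserves regularity and $V$. The two new gluing parameters are the coordinates $(z,w)$ of a third special point on the sphere. Evaluating at that point shows that the glued map depends smoothly on $z,w,z\log|z|,w\log|w|$. For ordinary targets this sharpens Parker's regularity on the total space.

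**Method and credits.** We first solve a model problem on one neck by matched asymptotic expansions. The logarithms come from a resonance, as in the Dulac map of a resonant saddle. We then apply the ordinary implicit function theorem, treating $t\log|t|$ as an independent variable. Smooth functions of $t$ and $t\log t$ occur in Traizet's work on opening nodes [T], for a linear ODE crossing a neck. The straightening by a Cauchy transform in §6 goes back to Nijenhuis and Woolf [NW].

We freely use the standard $L^p$ and Schauder estimates, elliptic regularity and unique continuation for Cauchy–Riemann operators with totally real boundary conditions.

## 2. The neck problem

In §§2–5 we fix one node and an integer $m\ge1$, and drop the index $e$.

### 2.1. Notation

Let $\Theta=\mathbb R/2\pi\mathbb Z$ for an interior node and $\Theta=[0,\pi]$ for a boundary node. For $0<|t|<e^{-10}$ let $Z_t=\mathbb R\times\Theta$, with
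$$\zeta=s+i\theta,\qquad z=e^\zeta,\qquad w=t/z,\qquad \bar\partial=\partial/\partial\bar\zeta .$$
Let $Z_0=Z^+\sqcup Z^-$ consist of the punctured branches $\{w=0\}$ and $\{z=0\}$. On them $\zeta=\log z$ and $\zeta=-\log w$, respectively.

Put $x=\max(|z|,|w|)$. The pair of collars $\Omega=\{\frac12\le x\le4\}$ is independent of $t$, using the coordinate $z$ on one collar and $w$ on the other. Fix smooth cutoff functions of $x$:

- $\kappa=1$ on $\{x\le\frac14\}$, with support in $\{x<\frac12\}$;
- $\gamma=1$ on $\{x\le1\}$, with support in $\{x<2\}$;
- $\beta=1$ on $\{x\le2\}$, with support in $\{x<3\}$.

Choose a chart $\mathbb C^n$ centred at the image of the node, with $J(0)=i$. In the boundary case require also that $L=\mathbb R^n$ and $J=i$ along $\mathbb R^n$. In this chart the Cauchy–Riemann equation is
$$\bar\partial u=Q(u)\,\bar\partial\bar u,$$
where $Q$ is a smooth complex matrix function with $Q(0)=0$. In the boundary case $Q|_{\mathbb R^n}=0$. After cutting off, we assume that $Q$ has compact support and $|Q|\le\frac12$.

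A $\mathbb C^n$-valued function is *admissible* if it is real on the boundary. For an interior node this condition is empty.

Using unit balls $B_1(y)$ in the metric $|d\zeta|$, define
$$\|g\|_{k,\mu}=\sup_y\ \min(1,x(y))^{-\mu}\,\|g\|_{C^{k,1/2}(B_1(y))}.$$
We write $g=O(x^\mu)$ for a bound in this norm, with $k=m$ for maps and $k=m-1$ for their first derivatives and for right-hand sides.

Let $\mathcal X_t$ be the space of admissible $U$ with finite norm $\sup|U|+\|dU\|_{m-1,3/4}$. For $t=0$ we require the two limits at the node to agree. Let $\mathcal Y_t$ be the space of $g$ supported in $\{x\le3\}$ with finite norm $\|g\|_{m-1,3/4}$.

### 2.2. Linear estimates

**Lemma 1.** (a) For $g\in\mathcal Y_t$ there is a unique $G_tg\in\mathcal X_t$ with $\bar\partial G_tg=g$ that tends to $0$ as $z\to\infty$. The operators $G_t$ are uniformly bounded.

(b) Let $k\ge1$ be an integer and $k-1<\mu<k$. Suppose $U$ is admissible on $Z^+$, $U=O(x^\mu)$ and $\bar\partial U=O(x^{k+1/2})$. Then
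$$U=\kappa az^k+O(x^{k+1/2})$$
for some $a\in\mathbb K^n$. Both $a$ and the remainder are bounded in terms of the hypotheses. The same holds on $Z^-$ with $w^k$.

*Proof.* Expand $U=\sum_{l\in\mathbb Z}U_l(s)e^{il\theta}$ with $U_l\in\mathbb K^n$. In both cases this is an orthogonal decomposition of the real Hilbert space $L^2(\Theta,\mathbb C^n)$. The equation $\bar\partial U=g$ becomes
$$U_l'-lU_l=2g_l.\tag{2}$$

For (a), integrate from $s=+\infty$ when $l\ge0$ and from $s=-\infty$ when $l<0$. The $L^2(\Theta)$ norm of the nonzero modes is at most
$$2\int e^{-|s-s'|}\|g(s')\|_{L^2}\,ds'\le C\min(1,x)^{3/4}\|g\|.$$
The zero mode is bounded, because $\int_{x\le3}x^{3/4}ds\le C$, and its derivative is $2g_0$. Schauder estimates for $U$ minus a constant on each unit ball give the asserted bound. For $t=0$, solve on each branch and add a constant on $Z^-$ to match the limits. Uniqueness holds because bounded admissible holomorphic functions are constant.

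For (b), consider $s\le0$. For $l<k$, the decay of $U$ forces
$$U_l=2\int_{-\infty}^se^{l(s-s')}g_l\,ds'.$$
For $l=k$ the same formula holds with an added term $ae^{ks}$. For $l>k$, integrate (2) from $s=0$. Since $|l-k-\frac12|\ge\frac12$ for all $l$, the terms other than $ae^{ks}$ have total $L^2(\Theta)$ norm $O(e^{(k+1/2)s})$. Apply Schauder estimates. ∎

### 2.3. The nonlinear problem

Put $\mathcal Q(U)=\gamma Q(U)\bar\partial\bar U$. This is a smooth map $\mathcal X_t\to\mathcal Y_t$ vanishing to second order at $0$. Its derivatives are bounded on bounded sets, uniformly in $t$. Choose $\epsilon_0>0$ so that $G_t\mathcal Q$ has Lipschitz constant at most $\frac14$ on the $\epsilon_0$-ball for all $t$.

Let $\mathcal F$ be the space of $C^{m-1,1/2}$ functions on $\Omega$ supported in $\{1\le x\le3\}$. It is a subspace of every $\mathcal Y_t$. For $f$ in a small ball $B\subset\mathcal F$, the equation
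$$U=G_t\big(f+\mathcal Q(U)\big)\tag{3}$$
has a unique solution $U_t(f)$ in the $\epsilon_0$-ball. It is smooth in $f$ and satisfies $\|U_t(f)\|\le C\|f\|\le\epsilon_0/2$.

The main local result is the following.

**Proposition 2.** After shrinking $B$, there is a smooth map $\Phi(f,t,\tau)$, valued in the admissible functions in $C^{m,1/2}(\Omega)$, such that
$$U_t(f)|_\Omega=\Phi(f,t,t\log|t|)$$
for all small $t$, including $t=0$. If $J$ is integrable near the image of the node, the chart can be chosen so that $\Phi$ is independent of $\tau$.

We begin with a crude derivative bound.

**Lemma 3.** After shrinking $B$, the map $U_t(f)|_\Omega$ is smooth for $t\ne0$, and each of its derivatives in $(f,\log t)$ is bounded.

*Proof.* Let $\chi(s)$ be smooth, equal to $0$ for $s\ge-2$ and to $1$ for $s\le-3$. For small $\epsilon\in\mathbb K$, the map $\phi_\epsilon(\zeta)=\zeta+\epsilon\chi(s)$ is a diffeomorphism $Z_t\to Z_{te^\epsilon}$ that is the identity on $\Omega$.

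It pulls $\bar\partial$ back to $\bar\partial+Y_\epsilon$. The complex vector field $Y_\epsilon$ is supported in $\{-3\le s\le-2\}$, is smooth in $\epsilon$ and independent of $t$, and vanishes for $\epsilon=0$. Thus $W=U_{te^\epsilon}(f)\circ\phi_\epsilon$ solves
$$W=G_t\big(f+\mathcal Q(W)-Y_\epsilon W+Q(W)Y_\epsilon\bar W\big).$$
For small $B$, the map $W$ lies in the $\epsilon_0$-ball. For small $\epsilon$ the right side is a uniform contraction of that ball. All its derivatives in $(W,f,\epsilon)$ are bounded independently of $t$. Differentiating the fixed point equation proves the lemma. ∎

## 3. Polynomial solutions at the node

Put $\lambda=ts$ for an interior node and $\lambda=t\zeta$ for a boundary node. Give $z,w$ degree $1$ and $\lambda$ degree $2$, and likewise their conjugates.

Let $\mathcal P_k$ be the complex span of the monomials of degree $k$ in $z,\bar z,w,\bar w,\lambda,\bar\lambda$, regarded as functions of $(t,\zeta)$. Let $\mathcal I_k\subset\mathcal P_k$ be spanned by the monomials divisible by $\bar z$, by $\bar w$, or by $t=zw$.

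We have $\bar\partial z=\bar\partial w=0$, $\bar\partial\bar z=\bar z$ and $\bar\partial\bar w=-\bar w$. Moreover
$$(\bar\partial\lambda,\bar\partial\bar\lambda)=(t/2,\bar t/2)\ \text{ (interior)},\qquad(\bar\partial\lambda,\bar\partial\bar\lambda)=(0,t)\ \text{ (boundary)}.$$
Hence
$$\bar\partial\mathcal P_k\subset\mathcal I_k,\qquad \mathcal P_k\mathcal I_l\subset\mathcal I_{k+l},\qquad\overline{\mathcal P_k}=\mathcal P_k.\tag{4}$$

The next lemma is the reason that each logarithm comes with its own factor of $t$ or $\bar t$.

**Lemma 4.** There is a real-linear map $S:\mathcal I_k\to\mathcal P_k$ such that $\bar\partial Sg=g$ and $Sg$ is admissible.

*Proof.* First ignore the boundary condition. Consider the span of the monomials in $\mathcal P_k$ for which the exponent of $\bar z$ minus that of $\bar w$ equals $l$. On this span $\bar\partial$ is multiplication by $l$ plus a nilpotent operator, which lowers the degree in $\lambda,\bar\lambda$. So $\bar\partial$ is invertible there if $l\neq0$.

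A monomial $g\in\mathcal I_k$ with $l=0$ has the form $g_0\lambda^a\bar\lambda^b$, where $\bar\partial g_0=0$ and $g_0$ is divisible by $t$ or $\bar t$. A primitive is
$$\frac{2s\,g}{a+b+1}\ \text{ (interior)},\qquad\frac{\bar\zeta\,g}{b+1}\ \text{ (boundary)}.$$
It belongs to $\mathcal P_k$ because of that divisibility.

In the boundary case we must correct a primitive $P(z,w,\lambda;\bar z,\bar w,\bar\lambda)$. Subtract the holomorphic function $P(z,w,\lambda;z,w,\lambda)$. The difference vanishes on $\theta=0$. On $\theta=\pi$, the functions $z,w$ are real and $\lambda=ts+i\pi t$. So there the imaginary part of the difference is $t\,q(z,w,ts)$, with $q$ a real polynomial of weighted degree $k-2$.

The holomorphic monomial $z^aw^b\lambda^{c+1}$ is real on $\theta=0$. On $\theta=\pi$ its imaginary part is
$$t\,\big[(c+1)\pi\,z^aw^b(ts)^c+\text{terms of lower degree in }ts\big].$$
By descending induction on $c$, a real combination of such monomials cancels $tq$. Thus every $g$ has an admissible primitive. Choose one for each element of a real basis of $\mathcal I_k$. ∎

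For $p\in\mathbb K^n$ put $A_pv=v-Q(p)\bar v$. This real-linear map is invertible, and it is the identity in the boundary case.

Fix $M\ge1$. For $\alpha=(p,a_1,b_1,\dots,a_M,b_M)\in(\mathbb K^n)^{2M+1}$ define $P(\alpha)=p+P_1+\dots+P_M$, with $P_k\in(\mathcal P_k)^n$, by
$$A_pP_k=a_kz^k+b_kw^k+Sg_k.\tag{5}$$
Here $g_k$ is the sum of the terms of degree $k$ in $(Q(P)-Q(p))\bar\partial\bar P$, after Taylor expansion of $Q$ at $p$. It involves only $p,P_1,\dots,P_{k-1}$, and its components lie in $\mathcal I_k$ by (4). So (5) is a well-defined recursion. The function $P(\alpha)$ is admissible and smooth in $\alpha$.

Put $\operatorname{Err}(\alpha)=\bar\partial P-Q(P)\bar\partial\bar P$. By (5) and Taylor's formula, it is a finite sum
$$\operatorname{Err}(\alpha)=\sum(\text{monomial of degree}\ge M+1)\cdot(\text{smooth function of }\alpha,z,w,\lambda).\tag{6}$$

Let $P^0(\alpha)$ be the restriction of $P(\alpha)$ to $Z_0$, where $\lambda=0$. Changing $(a_k,b_k)$ by $(a,b)$ changes $P^0$ near the node by
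$$A_p^{-1}(az^k+bw^k)+O(x^{k+1}).\tag{7}$$
The same formula holds for the derivative of $P^0$ in the direction $(a,b)$.

For $f\in B$ write $U_0=U_0(f)$ and $\mathcal L=\bar\partial-d\mathcal Q(U_0)$.

**Lemma 5.** The following hold with bounds uniform in $f\in B$.

(a) There is a bounded $\alpha_0$ with $U_0=\kappa P^0(\alpha_0)+O(x^{M+1/2})$.

(b) Let $1\le k\le M$. If $\xi$ is bounded in $\mathcal X_0$ and $\mathcal L\xi=O(x^{k+1/2})$, there is a bounded $\dot\alpha$ with
$$\xi=\kappa\,dP^0_{\alpha_0}(\dot\alpha)+O(x^{k+1/2}).$$

*Proof.* It suffices to work near the node.

(a) Let $p$ be the value of $U_0$ at the node. Then $U_0-p=O(x^{3/4})$, so
$$\bar\partial A_p(U_0-p)=(Q(U_0)-Q(p))\bar\partial\bar U_0=O(x^{3/2}).$$
By Lemma 1(b) we can choose $a_1,b_1$ so that $R=U_0-P^0(\alpha)=O(x^{3/2})$. In particular $U_0-p=O(x)$.

Suppose $R=O(x^{l-1/2})$ with $2\le l\le M$. Subtracting the equations for $U_0$ and $P^0$ gives
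$$\bar\partial A_pR=(Q(U_0)-Q(p))\bar\partial\bar R+(Q(U_0)-Q(P^0))\bar\partial\bar P^0-\operatorname{Err}=O(x^{l+1/2}).$$
By Lemma 1(b) and (7), changing $a_l,b_l$ makes $R=O(x^{l+1/2})$. Induction proves (a).

(b) Differentiating (6) in $\alpha$ and using (a) gives $\mathcal L\,dP^0_{\alpha_0}(\dot\alpha)=O(x^{M+1/2})$. So $R=\xi-dP^0_{\alpha_0}(\dot\alpha)$ satisfies $\mathcal LR=O(x^{k+1/2})$ for every bounded $\dot\alpha$.

Take the first entry of $\dot\alpha$ to be the value of $\xi$ at the node. Then $R=O(x^{3/4})$. The first-order operator $\mathcal L-\bar\partial A_p$ has coefficients $O(x)$. Hence Lemma 1(b) and (7) let us choose the next entries so that $R$ is successively $O(x^{3/2}),O(x^{5/2}),\dots,O(x^{k+1/2})$. ∎

## 4. The asymptotic expansion

Let $\mathcal T_j$ be the space of functions of $(t,\ell)\in\mathbb K\times\mathbb R$ that are real homogeneous polynomials of degree $j$ in the real coordinates of $(t,t\ell)$. It is finite-dimensional. After the substitution $\ell=\log|t|$, no nonzero element of $\mathcal T_j$ is $o(|t|^j)$. In particular the substitution is injective, and we also regard $\mathcal T_j$ as a space of functions of $t$.

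**Lemma 6.** There are $c_j(f)\in\mathcal T_j\otimes C^{m,1/2}(\Omega)$, with $c_0(f)=U_0(f)|_\Omega$, such that for every $N$
$$\Big\|U_t(f)|_\Omega-\sum_{j\le N}c_j(f)\Big\|\le C_N|t|^{N+1/2}\qquad(t\to0),\tag{8}$$
uniformly in $f\in B$.

*Proof.* Fix $N\ge1$. Put $M=2N+1$ and $\mu_j=M+\frac12-2j$. Thus $\mu_j\ge\frac32$ for $j\le N$. All bounds below are uniform in $f$.

**Step 1: the ansatz.** We regard $P(\alpha)$ as a function on each branch, depending on independent parameters $(t,\ell)$, through the following substitutions.

| Branch | Other coordinate | $\lambda$, interior node | $\lambda$, boundary node |
|---|---|---|---|
| $Z^+$ | $w=t/z$ | $t\log\lvert z\rvert$ | $t\log z$ |
| $Z^-$ | $z=t/w$ | $t\ell-t\log\lvert w\rvert$ | $t\ell-t\log w$ |

For $\ell=\log|t|$ both substitutions give the original function on $Z_t$. The relations among monomials used in §3 become polynomial identities in $(t,\bar t,\ell)$. They hold for $\ell=\log|t|$, and therefore hold identically. So admissibility and (6) remain valid for independent $t$ and $\ell$.

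On $Z^\pm$ we seek
$$W^\pm=\kappa\,P\Big(\sum_{j\le N}\alpha_j\Big)+\sum_{j\le N}R_j .$$
Here $\alpha_j$ and $R_j$ depend on $(t,\ell)$ through $\mathcal T_j$. We require the coefficients of $R_j$ to be admissible, to be $O(x^{\mu_j})$, and to tend to $0$ as $z\to\infty$ on $Z^+$.

Put $\mathcal D(W)=\bar\partial W-\mathcal Q(W)-f$. Write $[\,\cdot\,]_j$ for the homogeneous term of order $j$ in the Taylor expansion in $t$ at fixed $\ell$. Every expression we use is a smooth function of $(t,t\ell)$, so its term of order $j$ depends on $(t,\ell)$ through $\mathcal T_j$. We will arrange
$$[\mathcal D(W^\pm)]_j=0\qquad(0\le j\le N).\tag{9}$$

**Step 2: induction.** For $j=0$ use Lemma 5(a), so that $[W]_0=U_0$. For $j\ge1$,
$$[\mathcal D(W)]_j=\mathcal L\big(\kappa\,dP^0_{\alpha_0}(\alpha_j)+R_j\big)+E_j,$$
where $E_j$ is the value of the left side when $\alpha_j=R_j=0$. It is supported in $\{x\le2\}$. We claim that its coefficients are $O(x^{\mu_j})$.

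We check this on $\{x\le\frac14\}$. By the table, the order-$i$ coefficients of a monomial of degree $k$ are $O(x^{k-2i}|\log x|^i)$. The order-$i$ coefficients of a smooth function of $(\alpha,z,w,\lambda)$ are $O(x^{-i})$. Hence (6) gives $[\operatorname{Err}]_j=O(x^{\mu_j})$.

Now let $R=\sum_{i<j}R_i$. The difference $\mathcal D(P+R)-\mathcal D(P)$ is a linear expression in $(R,dR)$ whose coefficients are smooth functions of $(P,dP,R,dR)$. Its term of order $j$ is therefore
$$\sum_{i<j}O(x^{\mu_i-(j-i)})=O(x^{\mu_j}).$$
This proves the claim.

In particular, the coefficients of $E_j$ lie in $\mathcal Y_0$. Define, coefficient by coefficient,
$$\xi=-(1-G_0\,d\mathcal Q(U_0))^{-1}G_0E_j .$$
Then $\mathcal L\xi=-E_j$, and $\xi\to0$ as $z\to\infty$. Lemma 5(b), with $k=M-2j$, writes $\xi=\kappa\,dP^0_{\alpha_0}(\alpha_j)+R_j$ with $R_j=O(x^{\mu_j})$. This proves (9).

**Step 3: comparison with the true solution.** Put $r=|t|$, $\ell=\log r$ and $\delta=r^{1/2}|\ell|$. Work on the parts of $Z^\pm$ where $x\ge r^{1/2}/100$, at first in unweighted local Hölder norms.

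For $k\ge1$, the $k$-th derivative of $W^\pm(\vartheta t,\ell)$ with respect to $\vartheta\in[0,1]$ is $O(\delta^k)$. Taylor's formula and (9) give
$$W^\pm-U_0=O(\delta),\qquad\mathcal D(W^\pm)=O(\delta^{N+1}).\tag{10}$$

On the middle region $\{|s-\frac12\ell|\le2\}$ of $Z_t$, the terms $P$ in $W^+$ and $W^-$ coincide. Also $R_j=O((r|\ell|)^jr^{\mu_j/2})$ there. Hence $W^+-W^-=O(r^N)$ on this region.

Patch $W^+$ and $W^-$ by a fixed cutoff function of $s-\frac12\ell$, obtaining $W$ on $Z_t$. The weights cost at most a factor $Cr^{-3/8}$. Thus
$$\|W\|_{\mathcal X_t}\le\|U_0\|_{\mathcal X_0}+o(1)<\epsilon_0,\qquad\|\mathcal D(W)\|_{\mathcal Y_t}=O(r^{N/2}).$$
Since $W\to0$ as $z\to\infty$, we have $W=G_t(f+\mathcal Q(W)+\mathcal D(W))$. Comparing with (3) and using the contraction property gives
$$\|W-U_t(f)\|_{\mathcal X_t}=O(r^{N/2}).\tag{11}$$

On $\Omega$ we have $W=\sum_{j\le N}R_j$, with bounded coefficients. Apply the construction with $2N+2$ in place of $N$ and discard the terms with $j>N$. This gives (8). The $c_j$ are unique, and so do not depend on $N$. ∎

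By (10) and (11), we also have $U_t(f)\to U_0(f)$ in $C^m$ on compact subsets of $Z_0$, uniformly in $f$.

## 5. Proof of Proposition 2

Write $g(f,t)=U_t(f)|_\Omega$. We use the interpolation inequality
$$\|\phi\|_{C^k(B')}\le C\,\|\phi\|_{C^0(B)}^{1-k/l}\,\|\phi\|_{C^l(B)}^{k/l},\qquad k<l,\tag{12}$$
where $B'$ is the concentric ball of half the radius. It holds in Banach spaces by restriction to lines and polarisation.

**The coefficients are smooth in $f$.** The space $\mathcal T_{\le N}=\bigoplus_{j\le N}\mathcal T_j$ is invariant under the dilation $t\mapsto\epsilon t$. The inverse of this dilation has norm $O(\epsilon^{-N}|\log\epsilon|^N)$ on it.

Choose points $t_i\ne0$, positive in the boundary case, whose evaluation functionals form a basis of the dual space. Let $c^\epsilon(f)\in\mathcal T_{\le N}\otimes C^{m,1/2}(\Omega)$ interpolate $g(f,\cdot)$ at the points $\epsilon t_i$. By (8) and Lemma 3,
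$$\Big\|c^\epsilon-\sum_{j\le N}c_j\Big\|_{C^0(B)}\le C\epsilon^{1/4},\qquad\|c^\epsilon\|_{C^l(B)}\le C_l\,\epsilon^{-N-1}\quad\text{for every }l.$$
Apply (12) to $c^\epsilon-c^{\epsilon/2}$ with $l$ large. Its $C^k(B')$ norm is bounded by a positive power of $\epsilon$. Summing over dyadic $\epsilon$ shows that every $c_j$ is smooth on $B'$, with all derivatives bounded.

**Summation.** By a fixed linear choice, write $c_j(f)=\tilde c_j(f;t,t\ell)$ with $\tilde c_j$ a homogeneous polynomial of degree $j$ in $(t,\tau)$. Let $\chi$ be a cutoff function equal to $1$ near $0\in\mathbb K^2$. As in Borel's lemma, the series
$$\Phi_0(f,t,\tau)=\sum_j\chi\big((t,\tau)/\epsilon_j\big)\,\tilde c_j(f;t,\tau)$$
converges with all derivatives if $\epsilon_j\to0$ fast enough.

The remainder $g_1(f,t)=g(f,t)-\Phi_0(f,t,t\log|t|)$ is $O(|t|^N)$ for every $N$. By Lemma 3 all its derivatives in $(f,\log t)$ are bounded. Apply (12) on balls of fixed size in these variables. After halving $B'$ once more, all derivatives of $g_1$ are $O(|t|^N)$ for every $N$.

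So $g_1$ extends by zero to a smooth function of $(f,t)$. Put $\Phi=\Phi_0+g_1$.

**The integrable case.** At an interior node use a holomorphic chart, so that $Q=0$. At a boundary node take holomorphic coordinates and a smooth local parametrisation $\phi:\mathbb R^n\to L$. By Borel's lemma, $\phi$ has a smooth extension to $\mathbb C^n$ with Taylor series
$$\phi(y+iy')\sim\sum_I\partial^I\phi(y)\,(iy')^I/I! .$$
This is a local diffeomorphism because $L$ is totally real. In the resulting chart, $Q$ vanishes to infinite order along $\mathbb R^n$.

In both cases every $g_k$ in (5) is zero, so $P$ does not involve $\lambda$. The construction in §4 then never involves $\ell$, and we may take $\Phi$ independent of $\tau$. ∎

## 6. Proof of Theorem A

### 6.1. Parametrising maps that are holomorphic on the neck

Let $Z_t(4)=\{x\le4\}$, with the restricted $\mathcal X_t$ norm on functions. Let $\mathcal H$ be the space of admissible $C^{m,1/2}$ pairs $h=(h^+(z),h^-(w))$ on the two discs or half-discs of radius $4$ that are holomorphic for $x\le1$ and have a common value $c=h^\pm(0)$. Define
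$$I_th=c+\beta(|w|)(h^+(z)-c)+\beta(|z|)(h^-(w)-c).$$
This is an isomorphism from $\mathcal H$ onto the admissible functions on $Z_t(4)$ that are holomorphic for $x\le1$. For $t=0$ it is the identity.

To invert it for $t\neq0$, take the Laurent decomposition $k=c+k^+(z)+k^-(w)$ on $\{x\le1\}$, with $k^\pm(0)=0$. Then
$$h^+=c+k^+\ \ (|z|\le1),\qquad h^+=k-\beta(|z|)k^-(t/z)\ \ (|z|\ge\tfrac12),\tag{13}$$
and symmetrically for $h^-$. In the boundary case the Laurent coefficients are real by reflection. Cauchy estimates show that $I_t$ and $I_t^{-1}$ are uniformly bounded.

For functions $u$ on $Z_t(4)$ put
$$\Psi_t(u)=u-\beta\,G_t\mathcal Q(u).$$
On $\{x\le1\}$ we have
$$\bar\partial\Psi_t(u)=\bar\partial u-Q(u)\bar\partial\bar u.\tag{14}$$

For $h\in\mathcal H$ let $f_h=\bar\partial(\beta h)\in\mathcal F$. By uniqueness in Lemma 1(a),
$$G_tf_h=\beta(|z|)h^+(z)+\beta(|w|)h^-(w)-c .$$
This equals $I_th$ on $\{x\le2\}$. For small $h$ define
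$$\Gamma_th=I_th+\beta\,\big(U_t(f_h)-G_tf_h\big).$$
It equals $U_t(f_h)$ for $x\le2$, so it is $J$-holomorphic for $x\le1$. It equals $h$ for $x\ge3$. Equation (3) gives $\Psi_t\Gamma_th=I_th$. On the collars,
$$\Gamma_th|_\Omega=(1-\beta^2)h+\beta\,\Phi(f_h,t,t\log|t|).\tag{15}$$

Conversely, let $u$ be small on $Z_t(4)$ and $J$-holomorphic for $x\le1$. By (14), $h=I_t^{-1}\Psi_t(u)$ is defined. The function $G_t(f_h+\mathcal Q(u))$ equals $u$ for $x\le2$. So it is a small solution of (3) with $f=f_h$, and it equals $U_t(f_h)$. Hence
$$u=\Gamma_t\big(I_t^{-1}\Psi_t(u)\big).\tag{16}$$
All smallness conditions here are independent of $t$.

### 6.2. The implicit function theorem

Fix $K$ and $m$. Rescale the coordinates $z_e,w_e$ by positive constants so that the discs $\{x\le6\}$ are disjoint, miss $K$, and $u_0$ is as small on them as needed. This changes $(t_e,t_e\log|t_e|)$ by an invertible linear map, so it does not affect the statement.

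Let $h_0$ equal $\Psi_0(u_0)$ on these discs and $u_0$ elsewhere. Let $\mathcal B$ be the set of $C^{m,1/2}$ maps $(\widetilde\Sigma,\partial\widetilde\Sigma)\to(X,L)$ near $h_0$ whose restriction at each node lies in $\mathcal H$. It is a Banach manifold independent of $t$. For a chart, use the exponential map of a domain-dependent connection that preserves $TL$ and is the flat connection of our target charts over the discs.

Applying $\Gamma_{t_e}$ at every node turns $h\in\mathcal B$ into a map $\Gamma_th$ on $\Sigma_t$. By (16), $\Gamma_0h_0=u_0$.

Let $K_1$ be the complement of the discs $\{x<\frac12\}$. Replace $t_e\log|t_e|$ in (15) by an independent variable $\tau_e$. This defines a smooth map
$$(h,t,\tau)\longmapsto v(h,t,\tau)\in C^{m,1/2}(K_1,X).$$

Let $\mathcal Z$ be the space of $C^{m-1,1/2}$ $(0,1)$-forms on $K_1$ with values in $u_0^*TX$ that vanish for $x\le1$. There is a bounded projection $\Pi$ onto $\mathcal Z$: subtract a bounded linear extension of the restriction to $\{\frac12\le x\le1\}$. Identify nearby bundles of $(0,1)$-forms by smooth pointwise linear isomorphisms, and set
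$$\mathcal S(\sigma,h,t,\tau)=\Pi\big(\bar\partial_{j(\sigma,t),J}\,v-\nu(\sigma,t,\cdot\,,v)\big)\in\mathcal Z .$$
This is a smooth map between fixed Banach manifolds.

When $t$ is a gluing parameter and $\tau_e=t_e\log|t_e|$ for all $e$, the argument of $\Pi$ already lies in $\mathcal Z$. In that case $\mathcal S=0$ if and only if $(\sigma,\Gamma_th)$ solves (1).

We now compute the linearisation of $\mathcal S$ in $(\sigma,h)$ at $(0,h_0,0,0)$. Since $u_0$ is small on the discs, $\Psi_0$ is a local diffeomorphism there, and $\Gamma_0$ is the restriction of its inverse to $\mathcal H$. By (14), $d\Gamma_0$ identifies $T_{h_0}\mathcal B$ with the sections $\xi$ that match at the nodes, have finite $\mathcal X_0$ norm near them, and solve the linearised equation for $x\le1$.

Such sections are of class $W^{1,4}$ on $\widetilde\Sigma$, hence of class $C^{m,1/2}$ by elliptic regularity. Conversely, every matching $C^{m,1/2}$ section on $\widetilde\Sigma$ has finite $\mathcal X_0$ norm.

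So the linearisation is the restriction of $\mathbf D$, on matching sections, to
$$\mathbf D^{-1}(\mathcal Z)\longrightarrow\mathcal Z .$$
By regularity it is surjective with kernel $V$. Therefore $(\mathcal S,\Lambda)$ has invertible derivative in $(\sigma,h)$.

The implicit function theorem gives a locally unique smooth solution $(\sigma,h)(\rho,t,\tau)$ of $\mathcal S=0$, $\Lambda=\rho$. Put $F=(\sigma,h|_K)$, and put $u_{\rho,t}=\Gamma_th$ at $\tau_e=t_e\log|t_e|$. These maps are smooth by elliptic regularity. They converge to $u_0$ by the last sentence of §4 and the uniform $\mathcal X_t$ bounds.

If $J$ is integrable near $u_0(e)$, then $\mathcal S$ is independent of $\tau_e$, and hence so is $F$.

### 6.3. Every nearby solution is obtained

Let $(\sigma_i,t_i,u_i)$ converge to $u_0$. For large $i$ we have $|u_i|\le\epsilon$ on each neck $\{x\le6\}$, where $\epsilon$ is small by our rescaling. Local elliptic estimates give $C^{m,1/2}$ bounds $C\epsilon$ on unit balls in $\{x\le5\}$. Moreover
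$$\beta u_i=G_{t_i}\Big(Q(u_i)\,\bar\partial\,\overline{\beta u_i}+(u_i-Q(u_i)\bar u_i)\,\bar\partial\beta\Big).$$
Hence $\|\beta u_i\|_{\mathcal X}\le C\epsilon\|\beta u_i\|_{\mathcal X}+C\epsilon$. The norm is finite, so it is $O(\epsilon)$. By (16), $u_i=\Gamma_{t_i}h_i$ with $h_i=I_{t_i}^{-1}\Psi_{t_i}(u_i)$.

The functions $G_{t_i}\mathcal Q(u_i)$ are bounded in $\mathcal X_{t_i}$. Their $\bar\partial$-derivatives converge smoothly on compact subsets of $Z_0$. Any subsequential limit solves $\bar\partial U=\mathcal Q(u_0)$ and vanishes at $z=\infty$. It matches at the node because of the uniform weighted bound. So the limit is $G_0\mathcal Q(u_0)$, and the convergence is smooth on $\Omega$.

Formula (13) now gives $h_i\to h_0$ in $\mathcal B$. By local uniqueness in the implicit function theorem, $(\sigma_i,u_i)$ belongs to our family for large $i$.

This also shows that the germ of the family is independent of $K$, $m$ and the auxiliary choices. Theorem A is proved. ∎

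## 7. Proof of Theorem C

**The Nijenhuis tensor.** The $(1,0)$-forms of $J$ are the components of $\vartheta=du-Q(u)\,d\bar u$. At a point where $Q=0$, let $Q''$ be the antilinear part of $dQ$. Evaluate $d\vartheta=-dQ\wedge d\bar u$ on $a^{0,1}=\frac12(a+iJa)$ and $b^{0,1}$. Since
$$d\vartheta(a^{0,1},b^{0,1})=-\vartheta([a^{0,1},b^{0,1}])=\tfrac14\vartheta(N_J(a,b)),$$
we obtain
$$Q''(b)\bar a-Q''(a)\bar b=\tfrac14N_J(a,b).\tag{17}$$

**The local jump.** Take $f=f_{h_0}$ in §4. Then $U_0=u_0$ near the node, so $p=0$, $a_1=a$ and $b_1=b$. By (5),
$$\bar\partial P_2=g_2=dQ_0(az+bw)\,(\bar a\bar z-\bar b\bar w).$$
The terms of $g_2$ independent of $s$ are multiples of $z\bar w$, $\bar zw$ and $\bar z\bar w=\bar t$. The first two have mean zero over $\Theta$. By (17), the coefficient of $\bar t$ is $\frac14N_J(a,b)$.

The zeroth Fourier coefficient is the mean at an interior node, and the real part of the mean at a boundary node. So in both cases its $s$-independent part is $\frac14\bar t\,\mathbf n_e$.

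Let $c\lambda+c'\bar\lambda$ be the part of $P_2$ involving $\lambda$. In the boundary case $c+c'$ is real, by admissibility. Equation (2) with $l=0$ gives
$$ct+c'\bar t=\tfrac12\bar t\,\mathbf n_e.\tag{18}$$

Let $\eta(\tau)$ be the part of $[W]_1$ that is linear in $\tau=t\ell$. By (9), $\mathcal L\eta=0$ on each branch. On $\Omega$, $\eta$ is the derivative of $\Phi$ in the direction $\tau$.

The contribution of $\alpha_1$ and $R_1$ to $\eta$ lies in $\mathcal X_0$. The only other contribution comes from the term $t\ell$ in $\lambda$ on $Z^-$. Near the node it equals $c\tau+c'\bar\tau+O(x)$. By (18),
$$\eta(e^-)-\eta(e^+)=\tfrac12\bar\tau\,\mathbf n_e .$$

**Proof of (1).** Let $(\dot\sigma,\xi)$ be the derivative at $0$, in the direction $\tau_e$, of the solution $(\sigma,v)$ of §6.2. Comparing the coefficients of $t_e\log|t_e|$ in (1) gives $\mathbf D(\dot\sigma,\xi)=0$ on $K_1$. Differentiating $\Lambda=\rho$ gives $d\Lambda(\dot\sigma,\xi)=0$.

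By (15), on $\{\frac12\le x\le2\}$ we have $\xi=dU_0(\dot f)+\eta$ at the node $e$, and $\xi=dU_0(\dot f)$ at the other nodes. Here $\dot f$ is the derivative of $f_h$, and $dU_0(\dot f)\in\mathcal X_0$. These formulas extend $\xi$ to a $W^{1,4}$, hence smooth, solution on $\widetilde\Sigma$ with the stated jumps.

Two such solutions differ by an element of $V\cap\ker d\Lambda=0$.

**Proof of (2).** The map $(\rho,\tau)\mapsto dF_0(\rho,0,\tau)$ is injective. Indeed, suppose it vanishes at $(\rho,\tau)$. Applying $d\Lambda$ gives $\rho=0$. Then $\dot\sigma=0$ and $\xi|_K=0$ in part (1), so $\xi=0$ by unique continuation. The jump condition forces $\tau=0$.

For $\tau=t\log|t|$ we have $t=o(|\tau|)$. Thus, in a chart,
$$F(\rho,t,\tau)-F(0)=dF_0(\rho,0,\tau)+o(|\rho|+|\tau|).$$
The norm of the right side is at least $c(|\rho|+|\tau|)$. Apply Theorem A(1). ∎

## 8. Proof of Theorem D

**The target.** In $\mathbb C^3$ with its standard symplectic form, let
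$$L=\{\,|y_1|^2=|y_2|^2=1+|y_3|^2,\quad|y_1y_2y_3-1|=1\,\}.$$
This is a torus of the familiar Harvey–Lawson and Gross type. The first equations define a moment map level set for the $T^2$-action with weights $(1,0,-1)$ and $(0,1,-1)$. The action is free there, and $y_1y_2y_3$ identifies the quotient with $\mathbb C$. So $L$, the preimage of a circle, is an embedded Lagrangian torus.

Let $\psi$ be a compactly supported cutoff function equal to $1$ on a large ball. Define $J$ by the matrix function
$$Q(y)=i\epsilon\,\psi(y)\,(|y_2|^2-1)\,(E_{13}+E_{31}),$$
where $E_{kl}$ are the elementary matrices and $\epsilon>0$ is small. Since $Q$ is small and symmetric, $J$ is compatible with the symplectic form. Place this construction in a large flat torus $X$.

**The discs.** For $\phi\in\operatorname{Aut}(\mathbb D)$ and $|c|=1$, the maps
$$(\phi,c,0)\qquad\text{and}\qquad(c,\phi,0)\tag{19}$$
are $J$-holomorphic discs with boundary on $L$. For the first family, $Q$ vanishes on the image. For the second, $Qe_2=0$. Each family has dimension $4$.

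Let $u_0$ consist of $(\mathrm{id},1,0)$ and $(1,\mathrm{id},0)$, joined at $1\in\partial\mathbb D$. Add two boundary marked points to each disc to make the domains stable.

For $\epsilon=0$, the linearised boundary condition on the first disc at $e^{i\varphi}$ is
$$ie^{i\varphi}\mathbb R\oplus i\mathbb R\oplus ie^{-i\varphi}\mathbb R .$$
The summands have Maslov indices $2,0,-2$, so the kernel has dimension $3+1+0=4$. The same holds for the second disc.

By upper semicontinuity, for small $\epsilon$ the two kernels are exactly the tangent spaces to the families (19). In particular:

$(*)$ *Every solution of the linearised Cauchy–Riemann equation on either disc has third component zero.*

The node maps to $(1,1,0)$, where $TL=i\mathbb R^3$ and $Q=0$. The branch derivatives are $a=ia'e_1$ and $b=ib'e_2$, with $a',b'$ real and nonzero. By (17),
$$\mathbf n_e=N_J(a,b)=-4i\epsilon\,a'b'\,e_3\neq0.\tag{20}$$

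**The obstruction space.** Let $D$ be the linearised Cauchy–Riemann operator on matching sections. Smooth forms supported in the interior of one or the other disc span its cokernel. Choose from them a basis for a complement $\mathcal E_1\oplus\mathcal E_2$ of $\operatorname{im}D$, and use this as the obstruction space. Then $u_0$ is regular, and $V=\{0\}\times\ker D$.

The matching pairs in (19) form a $6$-dimensional family with $\sigma=0$, whose tangent space is $V$. So $\Lambda$ restricts to a local coordinate system on this family. By Theorem A(1), the $\sigma$-component $F_\sigma$ of $F$ satisfies $F_\sigma(\rho,0,0)=0$ for all small $\rho$.

Put $v=\partial_\tau F_\sigma(0)$. If $v=0$, Theorem C(1) gives a solution of the linearised Cauchy–Riemann equation on the two discs with jump $\frac12\mathbf n_e$. This contradicts $(*)$ and (20). So $v\ne0$, and as $(\rho,t)\to0$,
$$F_\sigma(\rho,t,t\log t)=(v+o(1))\,t\log t+O(t).$$
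Theorem A(1) completes the proof. ∎
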